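\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\begin{frontmatter}
\title{Sharp bounds between measurement-induced disturbance, quantum discord
and entanglement in spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The range of the measurement-induced disturbance $Q$ at given concurrence $C$
is determined exactly. Every two-qubit state obeys $g(C)\le Q\le 1+g(C)$, where
$g(C)=1-h[(1+C)/2]$ and $h$ is the binary entropy, and thermal states fill the
interior of this band. In \emph{XXZ} models with fields and
Dzyaloshinski-Moriya vectors along $z$, the exact range is
$g(C)\le Q\le(1+C)/2$. The lower bound holds already for the quantum discord of
a qubit coupled to any finite system, under all generalized measurements. This
proves the lower boundary of the discord-entanglement region found numerically
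by Al-Qasimi and James. Their upper boundary is shown to be false. An extensive
bound for $N$ spins is also obtained.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Correlations between two spins can be nonclassical in two senses. The state may
be entangled, which is quantified by the concurrence $C$ \cite{woo}. It may
also be altered by every local measurement, which is quantified by the quantum
discord $\D$ \cite{oz,hv} or by Luo's measurement-induced disturbance (MID) $Q$
\cite{luo}. The two notions agree on pure states. Thermal states are mixed, and
one would like to know how much either notion then says about the other.

Zhang, Jiang and Abliz \cite{zja} computed $Q$ and $C$ for the two-qubit
\emph{XXZ} model in an inhomogeneous field and for the \emph{XXX} model with
Dzyaloshinski-Moriya (DM) interaction. They found that $Q$ survives where $C$
vanishes and that either can be the larger, and they reported no definite link
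between the two. Similar comparisons were later made for other models
\cite{zhj,ims}. Girolami \emph{et al.} \cite{gpa} sampled general two-qubit
states. They found values of $Q$ up to one bit and showed that $Q$ can greatly
exceed the discord.

For the discord, Al-Qasimi and James \cite{aj} mapped the region allowed at
given entanglement by sampling $10^6$ states. They identified its lower
boundary with mixtures of two Bell states. They identified its upper boundary
with three arcs, formed by the so-called $\alpha$-states, Werner states and
pure states. To our knowledge neither identification has been proved or
refuted. Analytical results exist for other pairs of quantities. The geometric
discord of two qubits is bounded by the squared negativity \cite{ga}, and Yu
\emph{et al.} \cite{yu} bound $\D$ through the concurrence shared with a
purifying system. Szasz \cite{sza} compared $\D$ with another measure, the
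accord. The best general bound known to us in terms of $C$ itself combines the
recoverability bound of Seshadreesan and Wilde \cite{sw} with the maximal
fidelity to separable two-qubit states \cite{skb}:
\begin{equation}\label{old}
\D\ge-\log\frac{1+\sqrt{1-C^2}}{2}.
\end{equation}

In this paper we replace Eq.~(\ref{old}) by the optimal bound, which is twice
as large at small $C$. We prove it for a qubit coupled to a system of any
finite dimension, and in a stronger form that is sharp at every polarization of
the qubit. For two qubits it is the lower boundary of Ref.~\cite{aj}. We then
find the exact region of $(C,Q)$, both for all two-qubit states and for the
spin models of Ref.~\cite{zja}. Finally, we give explicit states above the upper
boundary of Ref.~\cite{aj}.

Sec.~2 fixes the definitions and lists the known facts that we use. Sec.~3
contains the results and their proofs, and Sec.~4 the conclusions.

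\section{Thermal state, measurement-induced disturbance, discord and
concurrence}

\emph{Thermal state.} We write $\rho(T)=e^{-H/T}/Z$. Any state of full rank is
thermal for some $H$. Throughout, party $a$ is a qubit, party $b$ has finite
dimension, and $r$ or $r_a$ is the length of the Bloch vector of $\rho^a$.
Logarithms written $\log$ are to base 2. The letter $S$ denotes the von Neumann
or Shannon entropy, and $h(x)=S(x,1-x)$.

\emph{Measurement-induced disturbance.} Let
$I(\rho)=S(\rho^a)+S(\rho^b)-S(\rho)$, and let $\Pi$ be the product measurement
in eigenbases of $\rho^a$ and $\rho^b$. Since $\Pi$ preserves the marginals,
\begin{equation}
Q(\rho)=I(\rho)-I(\Pi(\rho))=S(\Pi(\rho))-S(\rho).
\end{equation}
A degenerate marginal has many eigenbases. Unless a basis is specified, our
bounds hold for every choice.

\emph{Quantum discord.} If $X$ is the outcome of a generalized measurement
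(POVM) on $a$, then
\begin{equation}
\D(\rho)=I(\rho)-\sup_{\rm POVM} I(X{:}b).
\end{equation}
Refining a measurement cannot decrease $I(X{:}b)$. It therefore suffices to use
effects $w_x|u_x\rangle\langle u_x|$ with unit vectors $u_x$, and then
$\sum_xw_x=2$. By data processing,
\begin{equation}\label{hier}
\D\le\D_{\rm proj}\le\mathcal A\le Q .
\end{equation}
Here $\D_{\rm proj}$ is the discord restricted to projective measurements, and
$\mathcal A$ is the MID minimized over local bases \cite{gpa}.

\emph{Concurrence.} For a vector $\psi$, not necessarily normalized, put
$c(\psi)=2(\det\tr_b|\psi\rangle\langle\psi|)^{1/2}$. Then
\begin{equation}
C(\rho)=\min\Big\{\sum_kc(\psi_k):\ \rho=\sum_k|\psi_k\rangle\langle\psi_k|\Big\}.
\end{equation}
For two qubits this is Wootters' concurrence, and the entanglement of formation
is $\E(C)$ \cite{woo}. The function $\E(x)=h[(1+\sqrt{1-x^2})/2]$ is increasing
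and convex on $[0,1]$. Any qubit state $\tau$ has
$S(\tau)=\E(2\sqrt{\det\tau})$. We also define
\begin{equation}\label{g}
g(x)=1-h\Big(\frac{1+x}{2}\Big)
=\frac1{\ln2}\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)},\qquad 0\le x\le1,
\end{equation}
so that $S(\rho^a)=1-g(r)$. The series shows that $g$ is increasing and convex
as a function of $x^2$, and that
\begin{equation}\label{super}
g(x)\ge\frac{x^2}{2\ln2},\qquad g\big(\sqrt{x^2+y^2}\big)\ge g(x)+g(y).
\end{equation}

\emph{Fidelity.} For positive operators let
$F(A,B)=\|\sqrt A\sqrt B\|_1$. By Uhlmann's theorem \cite{uhl}, $A$ and $B$
have purifications with overlap $F(A,B)$. By the theorem of Fuchs and Caves
\cite{fc}, some POVM $\{M_k\}$ satisfies
\begin{equation}\label{fc}
\sum_k\sqrt{\tr(AM_k)\,\tr(BM_k)}=F(A,B),
\end{equation}
and no POVM gives a smaller sum. Splitting an effect cannot increase the sum,
so the $M_k$ may be taken of rank one.

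\section{Quantum correlation at given concurrence}

We first derive the lower bound on the discord, and then the upper bound on the
MID. After that we turn to spin models and to the upper boundary of the
discord.

\subsection{Least quantum correlation between a qubit and an arbitrary system}

\textbf{Theorem 1.} \emph{For every state of a qubit $a$ and a
finite-dimensional system $b$,}
\begin{equation}\label{main}
Q\ \ge\ \D\ \ge\ g\big(\sqrt{r^2+C^2}\big)-g(r)\ \ge\ g(C).
\end{equation}
\emph{For all $r,C\ge0$ with $r^2+C^2\le1$, there is a two-qubit state with
these values of $r$ and $C$ for which the first two inequalities are
equalities.}

\emph{Proof.} The first and last inequalities are Eqs.~(\ref{hier}) and
(\ref{super}). We prove the middle one in three steps.

\emph{Step 1: Passing to the environment.} Let $|\Psi\rangle$ purify $\rho$ on
$abe$. For a unit vector $u$ of the qubit, put
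\[
A_u=\langle u|\rho^{ae}|u\rangle,\qquad
p_u=\tr A_u=\langle u|\rho^a|u\rangle .
\]
The effect $w_x|u_x\rangle\langle u_x|$ occurs with probability $w_xp_{u_x}$.
It leaves $be$ in a pure state, so $b$ and $e$ then have equal entropies. Also
$S(\rho)=S(\rho^e)$. This gives the Koashi-Winter form of the discord
\cite{kw},
\begin{equation}\label{kw}
\D=S(\rho^a)-\sup_{\rm POVM}\chi,\qquad
\chi=\sum_xw_x\,p_{u_x}\,S\big(A_{u_x}/p_{u_x}\,\big\|\,\rho^e\big),
\end{equation}
where $S(\cdot\|\cdot)$ is the relative entropy.

\emph{Step 2: Concurrence bounds a fidelity.} Fix $u$ and complete it to an
orthonormal basis $\{u,v\}$. Write
\[
p=p_u,\quad q=p_v,\quad t=|\langle u|\rho^a|v\rangle|,\quad F=F(A_u,A_v).
\]
We claim that
\begin{equation}\label{key}
F\ \ge\ F_0:=\sqrt{t^2+C^2/4}.
\end{equation}
Choose effects $M_k=|m_k\rangle\langle m_k|$ on $e$ that satisfy
Eq.~(\ref{fc}) for $A_u$ and $A_v$. The vectors
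\[
\psi_k=\langle m_k|\Psi\rangle=|u\rangle|\alpha_k\rangle+|v\rangle|\beta_k\rangle
\]
form a decomposition of $\rho$. They satisfy $\|\alpha_k\|^2=\tr(A_uM_k)$ and
$\|\beta_k\|^2=\tr(A_vM_k)$. With $t_k=|\langle\beta_k|\alpha_k\rangle|$, the
definition of $c$ gives
\[
\|\alpha_k\|^2\|\beta_k\|^2=t_k^2+c(\psi_k)^2/4 .
\]
The triangle inequality in the plane now yields
\[
F=\sum_k\sqrt{t_k^2+c(\psi_k)^2/4}
\ge\Big[\Big(\sum_kt_k\Big)^2+\frac14\Big(\sum_kc(\psi_k)\Big)^2\Big]^{1/2}.
\]
Since $\sum_kt_k\ge t$ and $\sum_kc(\psi_k)\ge C$, Eq.~(\ref{key}) follows.

\emph{Step 3: A bound linear in the effect.} Take purifications of $A_u$ and
$A_v$ with overlap $F$, and attach to them ancilla states with overlap $F_0/F$.
(If $F=0$, no ancilla is needed.) This gives purifications $\phi_u,\phi_v$ with
Gram matrix
\[
G=\begin{pmatrix}p&F_0\\F_0&q\end{pmatrix}.
\]
We have $r^2=(p-q)^2+4t^2$, so the eigenvalues of $G$ are $(1\pm R)/2$ with
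\[
R=\sqrt{(p-q)^2+4F_0^2}=\sqrt{r^2+C^2}.
\]
In particular $R\le1$. The essential point is that $R$ does not depend on $u$.
Let $\kappa_0+\kappa_1y$ be an affine function equal to $-y\log y$ at
$y=(1\pm R)/2$. Then
\[
-G\log G=\kappa_0\mathbf 1+\kappa_1G,\qquad 2\kappa_0+\kappa_1=1-g(R),
\]
where the second relation is the trace of the first.

Let $V$ be the matrix with columns $\phi_u,\phi_v$. Then $V^\dagger V=G$, and
the state $\omega=VV^\dagger$ reduces on $e$ to $A_u+A_v=\rho^e$. The singular
value decomposition gives $V^\dagger(\log\omega)V=G\log G$, with the logarithm
taken on the support. Monotonicity of the relative entropy under the partial
trace therefore gives
\begin{equation}\label{lin}
p_u\,S(A_u/p_u\|\rho^e)\le-\langle\phi_u|\log\omega|\phi_u\rangle
=-(G\log G)_{11}=\kappa_0+\kappa_1p_u .
\end{equation}
If $p_u=0$, both sides vanish. Now insert Eq.~(\ref{lin}) in Eq.~(\ref{kw}),
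using $\sum_xw_x=2$ and $\sum_xw_xp_{u_x}=1$. For every POVM we obtain
$\chi\le2\kappa_0+\kappa_1=1-g(R)$. Hence $\D\ge g(R)-g(r)$.

\emph{Equality.} The state
\begin{equation}\label{ext}
\rho_{r,C}=\frac{1+r}2|01\rangle\langle01|+\frac{1-r}2|10\rangle\langle10|
-\frac C2\big(|01\rangle\langle10|+|10\rangle\langle01|\big)
\end{equation}
has Bloch length $r$, concurrence $C$ and nonzero spectrum $(1\pm R)/2$. In the
$z$ bases its MID is $g(R)-g(r)$, so its discord has the same value.
\hfill$\square$

The comparison with two pure states in Step 3 follows the idea of Roga, Fannes
and \.Zyczkowski \cite{rfz}, who bounded the Holevo quantity of two states by
their fidelity. The new ingredients are Eq.~(\ref{key}) and the linear form
(\ref{lin}), which handles any number of outcomes.

The states $\rho_{0,C}$ are mixtures of two Bell states. Thus $g(C)$ is the
least value, at concurrence $C$, of all four quantities in Eq.~(\ref{hier}).
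This proves the lower boundary of Ref.~\cite{aj}. Note that $g(C)$ is the
relative entropy of the distribution $(1\pm C)/2$ to the uniform one, while the
right side of Eq.~(\ref{old}) is the corresponding R\'enyi divergence of order
$1/2$. The new bound is therefore strictly larger for $0<C<1$.

The measured party has to be the qubit. Take the equal mixture of the
total-spin-$1/2$ doublet of a spin $1/2$ and a spin $1$. All vectors of the
doublet have Schmidt weights $(2/3,1/3)$, so $C=2\sqrt2/3$ and $g(C)>0.81$.
Measuring the spin $1$ with spin coherent states leaves the qubit pure. The
discord measured on that side is thus only $\log3-1<0.59$.

\subsection{The exact range of measurement-induced disturbance for two qubits}

\textbf{Theorem 2.} \emph{Every two-qubit state satisfies}
\begin{equation}\label{band}
g(C)\ \le\ Q\ \le\ 1+g(C).
\end{equation}
\emph{Every point of this band is attained. Every interior point is attained by
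a thermal state with nondegenerate marginals, for which $Q$ is unambiguous.}

\emph{Proof.} The lower bound is in Theorem 1. Let $X,Y$ be the outcomes of
$\Pi$, so that $Q=S(X,Y)-S(\rho)$, $S(X)=1-g(r_a)$ and $S(Y)=1-g(r_b)$.

Let $\lambda$ be the largest eigenvalue of $\rho$. If $\lambda\le1/2$, then
$S(\rho)\ge1$ and $Q\le1$. Assume therefore that $\lambda>1/2$, and put
$\epsilon=1-\lambda$ and $\xi=\lambda-\epsilon$. Then
\begin{equation}\label{Slow}
S(\rho)\ge h(\lambda)=1-g(\xi).
\end{equation}
Write $\rho=\lambda|\psi\rangle\langle\psi|+\epsilon\sigma$, where $\psi$ is the
leading eigenvector. Local unitaries bring $\psi$ to the form
$\cos\gamma|00\rangle+\sin\gamma|11\rangle$ with $0\le\gamma\le\pi/4$. Put
$c_0=\sin2\gamma$ and $\delta=\cos2\gamma$. The Bloch vectors of $\rho$ are
\begin{equation}\label{bloch}
\vec r_j=\lambda\delta\,\hat z+\epsilon\,\vec m_j,\qquad j=a,b,
\end{equation}
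where $\vec m_j$, of length $m_j$, is the Bloch vector of $\sigma^j$.

\emph{Two estimates of the concurrence.} We first show that
\begin{equation}\label{est1}
C\ \ge\ \lambda c_0-\epsilon\sqrt{1-m_j^2},\qquad j=a,b.
\end{equation}
The symmetric bilinear form
$[\varphi,\varphi']=\varphi^T(\sigma^y\otimes\sigma^y)\varphi'$ satisfies
$|[\varphi,\varphi]|=c(\varphi)$. Any decomposition $\{\psi_k\}$ of $\rho$
arises from the spectral one through an isometry \cite{woo}. After adjusting
the phases of the $\psi_k$, we can thus write
$\psi_k=U_k\sqrt\lambda\,\psi+\varphi_k$ with real $U_k$ and
\[
\sum_kU_k^2=1,\qquad\sum_kU_k\varphi_k=0,\qquad
\sum_k|\varphi_k\rangle\langle\varphi_k|=\epsilon\sigma .
\]
It follows that
$\sum_k[\psi_k,\psi_k]=\lambda[\psi,\psi]+\sum_k[\varphi_k,\varphi_k]$, and so
\[
\sum_kc(\psi_k)\ge\lambda c_0-\sum_kc(\varphi_k).
\]
The square root of the determinant is superadditive on positive $2\times2$
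matrices. Hence
$\sum_kc(\varphi_k)\le2\sqrt{\det(\epsilon\sigma^j)}=\epsilon(1-m_j^2)^{1/2}$,
which proves Eq.~(\ref{est1}).

The second estimate is a spectral analogue of the purity bound of Mintert and
Buchleitner \cite{mb}:
\begin{equation}\label{est2}
r_j^2+C^2\ \ge\ \xi^2,\qquad j=a,b.
\end{equation}
To prove it, let $x=\lambda c_0$ and $y=\epsilon(1-m_j^2)^{1/2}$. By
Eq.~(\ref{bloch}), $r_j\ge|\lambda\delta-\epsilon m_j|$. The plane vectors
$(\lambda\delta,x)$ and $(\epsilon m_j,y)$ have lengths $\lambda$ and
$\epsilon$, so their difference has length at least $\xi$. If $x\ge y$, then
Eq.~(\ref{est2}) follows from $C\ge x-y$. If $x<y$, then
\[
r_j\ge\sqrt{\lambda^2-y^2}-\sqrt{\epsilon^2-y^2}\ge\xi ,
\]
because the middle expression increases with $y$.

\emph{Case 1: $C\ge\xi$.} Eq.~(\ref{Slow}) and $S(X,Y)\le2$ give
$Q\le1+g(\xi)\le1+g(C)$.

\emph{Case 2: $C<\xi\le0.95$.} We have $g'(x)=\mathrm{artanh}(x)/\ln2$. On
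$[0,0.95]$, $\mathrm{artanh}\,x\le2x$, since artanh is convex there and
$\mathrm{artanh}\,0.95=\frac12\ln39<1.9$. Using Eqs.~(\ref{est2}) and
(\ref{super}),
\[
g(\xi)-g(C)\le\frac{\xi^2-C^2}{\ln2}\le\frac{r_a^2+r_b^2}{2\ln2}
\le g(r_a)+g(r_b).
\]
Together with $S(X,Y)\le S(X)+S(Y)$ and Eq.~(\ref{Slow}), this gives
\[
Q\le1+g(\xi)-g(r_a)-g(r_b)\le1+g(C).
\]

\emph{Case 3: $C<\xi$ and $\xi>0.95$.} Now $\epsilon<0.025$, and we show that
the two outcomes almost always agree. Eq.~(\ref{est1}) and
$C<\lambda-\epsilon$ imply
\[
\tfrac12\epsilon m_j^2\le\epsilon\Big(1-\sqrt{1-m_j^2}\Big)
<\lambda(1-c_0)\le\lambda\delta^2 .
\]
Thus $\delta>0$ and $\epsilon m_j\le s\lambda\delta$, where
$s=\sqrt{2\epsilon/\lambda}<1$. By Eq.~(\ref{bloch}), each $\vec r_j$ is nonzero
and makes an angle $\theta_j\le\arcsin s$ with $\hat z$.

Let $X,Y=\pm1$ be the spin components along $\vec r_a$ and $\vec r_b$. The
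correlation matrix of $\psi$ is $\mathrm{diag}(c_0,-c_0,1)$. In the state
$\psi$ we therefore have
\[
\langle XY\rangle\ge\cos(\theta_a+\theta_b)\ge1-2s^2,
\]
so $X\ne Y$ with probability at most $s^2$. In the state $\rho$ this
probability is at most $\lambda s^2+\epsilon=3\epsilon<0.075$. Fano's inequality
gives
\[
Q\le S(X,Y)\le1-g(r_a)+h(0.075)<1.39-g(r_a).
\]
On the other hand, Eqs.~(\ref{super}) and (\ref{est2}) give
$g(r_a)+g(C)\ge\xi^2/(2\ln2)>0.65$. Hence $Q<1+g(C)$.

\emph{Filling the band.} The state $\rho_{0,c}$ of Eq.~(\ref{ext}) has
concurrence $c$ and maximally mixed marginals, so all local bases are
admissible. Measure $a$ along $\hat z$ and $b$ along
$\hat n=(\sin\theta,0,\cos\theta)$. Then $\langle XY\rangle=-\cos\theta$ and
\[
Q=1+g(c)-g(\cos\theta).
\]
This covers the band as $(c,\theta)$ runs over $[0,1]\times[0,\pi/2]$. To remove
the degeneracy, consider
\[
(1-2\eta)\rho_{0,c}
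+\eta\,\frac{\mathbf 1+\sigma^z}2\otimes\frac{\mathbf 1+\hat n\cdot\vec\sigma}2
+\eta\,\frac{\mathbf 1}4,\qquad0<\eta<\tfrac12 .
\]
This state has full rank and Bloch vectors $\eta\hat z$ and $\eta\hat n$, which
force the same measurement. The pair $(C,\,Q-g(C))$ is continuous in
$(c,\theta)$. As $\eta\to0$ it converges uniformly to $(c,\,1-g(\cos\theta))$.
By the Poincar\'e-Miranda theorem, any given point of $(0,1)^2$ is attained once
$\eta$ is small enough. \hfill$\square$

The concurrence thus determines the MID to within exactly one bit. In
particular, $Q$ can exceed the value of one bit reported as maximal in
Ref.~\cite{gpa}, and it comes arbitrarily close to two bits. It exceeds one bit
only for entangled states.

\subsection{Quantum correlation in XXZ spin models with DM interaction}

Consider $N$ spins with arbitrary real couplings,
\begin{eqnarray}\label{ham}
H&=&\frac12\sum_{i<j}\Big[J_{ij}(\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y)
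+J^z_{ij}\sigma_i^z\sigma_j^z
+D_{ij}(\sigma_i^x\sigma_j^y-\sigma_i^y\sigma_j^x)\Big]\nonumber\\
&&+\frac12\sum_iB_i\sigma_i^z .
\end{eqnarray}
Both models of Ref.~\cite{zja} are cases with $N=2$. Since $H$ conserves
$\sum_i\sigma_i^z$, the thermal state of any two spins has the form
\begin{equation}\label{X}
\rho=\begin{pmatrix}p_1&0&0&0\\0&p_2&\zeta&0\\0&\zeta^*&p_3&0\\0&0&0&p_4\end{pmatrix},
\qquad C=2\max\{0,|\zeta|-\sqrt{p_1p_4}\},
\end{equation}
in the basis $|00\rangle,|01\rangle,|10\rangle,|11\rangle$. As in
Ref.~\cite{zja}, its MID is taken in the $z$ bases.

\emph{Case 1: One pair of spins.} The band narrows as follows.

\textbf{Theorem 3.} \emph{For all $N$, all couplings and all temperatures, any
two spins of the model} (\ref{ham}) \emph{satisfy}
\begin{equation}\label{spin}
g(C)\le Q\le\frac{1+C}2 .
\end{equation}
\emph{Every point with $0\le C<1$ strictly between these curves is attained by
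the two-spin XXZ model without field.}

\emph{Proof.} The lower bound is in Theorem 1. Put $P=p_2+p_3$,
$x=|p_2-p_3|/P$ and $y=2|\zeta|/P$, so that $x^2+y^2\le1$. Then
\[
Q=P\big[g\big(\sqrt{x^2+y^2}\big)-g(x)\big].
\]
The bracket increases with $x$, because $g$ is convex in $x^2$. It is therefore
at most $1-g(\sqrt{1-y^2})=\E(y)\le y$, and so $Q\le2|\zeta|$. Moreover
$2\sqrt{p_1p_4}\le1-P\le1-2|\zeta|$, which gives $C\ge4|\zeta|-1$. The upper
bound follows.

Now take $N=2$, $J>0$ and $D=B_1=B_2=0$. The thermal state gives weights $w_1$,
$w_2$, $w_0$, $w_0$ to the singlet, the $S^z=0$ triplet, $|00\rangle$ and
$|11\rangle$. They satisfy $w_1/w_2=e^{2J/T}$ and $w_1w_2/w_0^2=e^{2J^z/T}$, so
all positive weights with $w_1>w_2$ occur. The choice $w_1=(1+C)/2$ gives
concurrence $C$ and
\[
Q=(w_1+w_2)\,g\Big(\frac{w_1-w_2}{w_1+w_2}\Big).
\]
As $w_2$ runs over $(0,1-w_1)$, this moves continuously from $(1+C)/2$ to
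$g(C)$. \hfill$\square$

In these models $Q>1/2$ thus certifies entanglement, with $C\ge2Q-1$. The
refined bound (\ref{main}) is also approached within them. For $N=2$, $D=0$,
$J>0$ and $B_2=-B_1=b_0\ge0$, the thermal state tends to $\rho_{r,C}$ as
$J^z\to\infty$. Here $(r,C)=(b_0,J)\tanh(\nu/T)/\nu$ and
$\nu=\sqrt{J^2+b_0^2}$.

\emph{Case 2: All spins together.} Let $I_N(\rho)=\sum_iS(\rho^i)-S(\rho)$ and
$Q_N=I_N(\rho)-I_N(\Pi(\rho))$, where $\Pi$ measures each spin in some basis.
The marginal eigenbases give the $N$-spin MID. Minimizing over the bases gives
the global discord of Rulli and Sarandy \cite{rs}. Let $C_{ij}$ be the
concurrence of spins $i$ and $j$, and $r_i$ the Bloch length of spin $i$.

\textbf{Theorem 4.} \emph{For every state of $N$ qubits and every choice of
local bases,}
\begin{equation}\label{many}
Q_N\ \ge\ \sum_{i<N}\Big[g\Big(\sqrt{r_i^2+\textstyle\sum_{j>i}C_{ij}^2}\Big)
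-g(r_i)\Big]\ \ge\ \sum_{i<j}g(C_{ij}).
\end{equation}

\emph{Proof.} Following Ref.~\cite{bra}, write $I_N=\sum_{i<N}I(i{:}L_i)$ with
$L_i=\{i+1,\dots,N\}$. By data processing on $L_i$, the measurement $\Pi$ lowers
the $i$th term by at least the discord of spin $i$ with $L_i$.

Let $\{\psi_k\}$ be an optimal decomposition for the concurrence $C_i$ between
spin $i$ and $L_i$. Let $c_{k,j}$ be the concurrence of spins $i,j$ in the
normalized state $\psi_k$, multiplied by $\|\psi_k\|^2$. The monogamy inequality
for pure states of qubits \cite{ov} states that
$c(\psi_k)^2\ge\sum_{j>i}c_{k,j}^2$. Convexity gives $\sum_kc_{k,j}\ge C_{ij}$.
By the triangle inequality, $C_i^2\ge\sum_{j>i}C_{ij}^2$. Theorem 1 and
Eq.~(\ref{super}) complete the proof. \hfill$\square$

Equality holds for products of the states $\rho_{0,C}$ on disjoint pairs,
measured along $z$. On a lattice of coordination number $n$ with
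nearest-neighbour concurrence $C$, the global discord per spin is at least
$n\,g(C)/2$.

\subsection{Quantum discord above the $\alpha$-state and Werner-state arcs}

Put $\alpha=(1+C)/2$. At concurrence $C>0$, the three families proposed in
Ref.~\cite{aj} as the upper boundary have the discords \cite{aj,luo2}
\begin{eqnarray}
\D_\alpha&=&\alpha-h(\alpha)+h\big[(1+\alpha)/2\big],\nonumber\\
\D_{\rm W}&=&1-h(\alpha)-(1-\alpha)\log3+h\big[(2+C)/3\big],\qquad
\D_{\rm pure}=\E(C).
\end{eqnarray}
The first is claimed to be maximal for $\E(C)\le0.620$, and the second for
$0.620\le\E(C)\le0.746$. Both claims fail.

\textbf{Theorem 5.} \emph{In each of these two ranges there are thermal states
of the two-spin XXZ model in an inhomogeneous field with
$\D>\max\{\D_\alpha,\D_{\rm W},\D_{\rm pure}\}$.}

\emph{Proof.} Take Eq.~(\ref{X}) with $\zeta=\sqrt{p_2p_3}$ and
$p_1p_4\le4p_2p_3$. For such states the measurement of $\sigma^x$ is optimal.
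This is a case of a known criterion \cite{chen}, and we verify it directly.

An effect $w_x(\mathbf 1+\hat n_x\cdot\vec\sigma)/2$ on $a$ leaves $b$ in an
unnormalized state $w_xM_x$. If $\mu_x$ is the $z$ component of $\hat n_x$, then
$2\sqrt{\det M_x}=k(\mu_x)$, where
\[
k(\mu)^2=p_1p_2(1+\mu)^2+p_3p_4(1-\mu)^2+p_1p_4(1+\mu)(1-\mu).
\]
Because $p_1p_4\le4p_2p_3$, this is a positive semidefinite form in
$(1+\mu,1-\mu)$. Hence $k$ is convex. Every POVM has $\sum_xw_x=2$ and
$\sum_xw_x\mu_x=0$. By convexity of $\E$ and of $k$, the mean entropy of $b$
after the measurement is at least
\[
\E\Big(\sum_xw_xk(\mu_x)\Big)\ge\E(2k(0)).
\]
The measurement of $\sigma^x$ attains this value. Therefore
\begin{equation}\label{exact}
\D=\D_{\rm proj}=h(p_1+p_2)-S(p_1,p_2+p_3,p_4)
+\E\big(2\sqrt{p_1p_2+p_3p_4+p_1p_4}\big).
\end{equation}

For $(p_1,\dots,p_4)=(9,25,16,1)/51$, the three terms give
\[
\D=0.91830-0.80598+0.49300.
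\]
For $(9,36,25,1)/71$ they give
\[
\D=0.94771-0.65250+0.39129.
\]
The comparison with the three families is as follows.
\begin{center}
\begin{tabular}{cccccc}
\hline
$(p_1,p_2,p_3,p_4)$&$C$&$\D_{\rm pure}=\E(C)$&$\D_\alpha$&$\D_{\rm W}$&$\D$\\
\hline
$(9,25,16,1)/51$&$2/3$&0.5500&0.5971&0.5891&0.6053\\
$(9,36,25,1)/71$&$54/71$&0.6698&0.6786&0.6832&0.6865\\
\hline
\end{tabular}
\end{center}
One state lies in each range, and each exceeds all three families.

Discord and concurrence are continuous, so the strict inequalities survive a
small admixture of $\mathbf 1/4$. The resulting state has full rank and the form
(\ref{X}) with real $\zeta$. Up to a constant, its logarithm is a Hamiltonian
(\ref{ham}) with $N=2$ and $D=0$. \hfill$\square$

\section{Conclusions}

Measurement-induced disturbance is not a function of the concurrence, but the
two are linked by sharp inequalities. For two qubits, the allowed values of $Q$
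form the band from $g(C)$ to $1+g(C)$. In \emph{XXZ} models of any size, with
fields and DM vectors along $z$, a pair of spins obeys $g(C)\le Q\le(1+C)/2$,
and neither side can be improved. The lower bound comes from an optimal
inequality for the discord of a qubit with any finite system. That inequality
proves the lower boundary found numerically by Al-Qasimi and James, and it
bounds the global discord of $N$ spins by a sum over all pairs. Two of the three
arcs of their upper boundary are exceeded by thermal \emph{XXZ} states. We have
not determined the true upper boundary of the discord at given concurrence.

\begin{thebibliography}{99}
\bibitem{woo} W. K. Wootters, Phys. Rev. Lett. 80 (1998) 2245.
\bibitem{oz} H. Ollivier, W. H. Zurek, Phys. Rev. Lett. 88 (2001) 017901.
\bibitem{hv} L. Henderson, V. Vedral, J. Phys. A 34 (2001) 6899.
\bibitem{luo} S. Luo, Phys. Rev. A 77 (2008) 022301.
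\bibitem{zja} G.-F. Zhang, Z.-T. Jiang, A. Abliz, arXiv:1101.5512.
\bibitem{zhj} G. Zhang, Y. Hou, A. Ji, arXiv:1103.0085.
\bibitem{ims} V. S. Indrajith, R. Muthuganesan, R. Sankaranarayanan,
arXiv:1811.00733.
\bibitem{gpa} D. Girolami, M. Paternostro, G. Adesso, arXiv:1008.4136.
\bibitem{aj} A. Al-Qasimi, D. F. V. James, Phys. Rev. A 83 (2011) 032101;
arXiv:1007.1814.
\bibitem{ga} D. Girolami, G. Adesso, arXiv:1111.3643.
\bibitem{yu} S. Yu, C. Zhang, Q. Chen, C. H. Oh, arXiv:1102.1301.
\bibitem{sza} A. Szasz, Phys. Rev. A 99 (2019) 062313.
\bibitem{sw} K. P. Seshadreesan, M. M. Wilde, Phys. Rev. A 92 (2015) 042321.
\bibitem{skb} A. Streltsov, H. Kampermann, D. Bru\ss, New J. Phys. 12 (2010)
123004.
\bibitem{uhl} A. Uhlmann, Rep. Math. Phys. 9 (1976) 273.
\bibitem{fc} C. A. Fuchs, C. M. Caves, Open Syst. Inf. Dyn. 3 (1995) 345; see
also J. Watrous, \emph{The Theory of Quantum Information}, Cambridge University
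Press, 2018, Sec.~3.2.
\bibitem{kw} M. Koashi, A. Winter, Phys. Rev. A 69 (2004) 022309.
\bibitem{rfz} W. Roga, M. Fannes, K. \.Zyczkowski, Phys. Rev. Lett. 105 (2010)
040505.
\bibitem{mb} F. Mintert, A. Buchleitner, Phys. Rev. Lett. 98 (2007) 140505.
\bibitem{rs} C. C. Rulli, M. S. Sarandy, arXiv:1105.2548.
\bibitem{bra} H. C. Braga, C. C. Rulli, T. R. de Oliveira, M. S. Sarandy,
arXiv:1207.2650.
\bibitem{ov} T. J. Osborne, F. Verstraete, Phys. Rev. Lett. 96 (2006) 220503.
\bibitem{luo2} S. Luo, Phys. Rev. A 77 (2008) 042303.
\bibitem{chen} Q. Chen, C. Zhang, S. Yu, X. X. Yi, C. H. Oh, Phys. Rev. A 84
(2011) 042313.
\end{thebibliography}

\end{document}
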